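\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\er}{\mathbf e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
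\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[A short proof of KAM for the beam equation]
{KAM for the nonlinear beam equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eliasson, Gr\'ebert and
Kuksin on small quasiperiodic solutions of
$$
u_{tt}+\Delta^2u+mu+g(x,u)=0,\qquad x\in\T^d,\qquad g=4u^3+O(u^4),
$$
including the criterion for their linear stability. The proof consists of one
Newton iteration with a finite-dimensional counterterm, followed by the implicit
function theorem. It uses no Birkhoff transformation, no action-angle variables
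and no previous KAM theorem. It gives a set of actions of density one for every
admissible set of excited modes, where the original proof requires strong
admissibility. One coefficient in the original frequency matrix is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The beam equation and earlier work}
Consider the equation
\be\label{beam}
u_{tt}+\Delta^2u+mu+g(x,u)=0,\qquad x\in\T^d=\R^d/2\pi\Z^d,\quad m\in[1,2],
\ee
where $g$ is real analytic near $\T^d\times\{0\}$ and
\be\label{g}
g=\p_uG,\qquad G(x,u)=u^4+O(u^5).
\ee
Without $g$, the Fourier mode $s\in\Z^d$ oscillates with the frequency
$\lambda_s=\sqrt{|s|^4+m}$, and every finite set of modes $\A$ carries a family
of invariant tori. We ask which of the small tori survive in \eqref{beam}, and
whether they are stable.

In one space dimension such questions are usually treated by the method of Kuksin
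and P\"oschel \cite{KP}: a Birkhoff transformation makes the frequencies depend
on the amplitudes, and then a KAM theorem is applied. For $d\ge2$ the frequencies
have unbounded multiplicities. This difficulty was overcome for equations with
external parameters by Bourgain \cite{B} and by Eliasson and Kuksin \cite{EK}.
Geng and You \cite{GY} treated \eqref{beam} for $g=g(u)$ and special sets $\A$.
The general result is due to Eliasson, Gr\'ebert and Kuksin. They build a normal
form in \cite{EGK1} and apply to it a singular KAM theorem, proved in
\cite{EGK2}. The complete argument is the 128-page article \cite{EGK}, and we
know of no other proof.

Our proof changes the order of the steps, and rests on three points.
\smallskip

\noindent a) {\it The iteration comes first.} The frequency vector and the
amplitudes of all modes in resonance with $\A$ are free parameters, and the
equation is solved up to a counterterm in these modes. This is a regular
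perturbation problem. Only the torus and a linear frame along it are corrected,
and the resonant block is not diagonalised. Afterwards the counterterm is removed
by the implicit function theorem in finite dimension.
\smallskip

\noindent b) {\it The operator norm suffices.} A resolvent identity solves the
homological equation in the space of bounded operators between two Sobolev
spaces. Off-diagonal decay and the clusters of \cite{EK} are not needed.
\smallskip

\noindent c) {\it The resonant block is explicit.} It is a direct sum of rank-one
perturbations of diagonal matrices. Their characteristic polynomials are
irreducible, and this gives all the non-degeneracy that we need.
\smallskip

Most of the tools have a history. From \cite{EGK1,EGK2} we take the rotation of
the resonant modes, their splitting into blocks, the comparison of high
frequencies with integers, and the use of a determinant for the finite block.
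Counterterms go back to Moser \cite{Mo}. Extending them smoothly and estimating
the measure at the end is Herman's method, see \cite{F}. The separation of a
finite-dimensional bifurcation equation is as in \cite{CW,B}, and
Lemma~\ref{l:counter} is a version of an argument in \cite{BB}. A torus and its
Floquet frame are corrected together in \cite{JS,HL}. Whole eigenspaces serve as
blocks in \cite{GP}. For a one-dimensional wave equation, \cite{DJY} solves
homological equations in the operator norm, and uses the product over signs of
Section~\ref{s:mass} to exclude exact resonances. Eigenvalues are separated by
irreducibility in the work \cite{PPV} on the Schr\"odinger equation, and
polynomials of the type \eqref{chi} occur in \cite{MP}. Lemma~\ref{l:krein} is
part of Krein's classical theory.

\subsection{Complex variables}
Let $\varphi_s=(2\pi)^{-d/2}e^{is\cdot x}$. Fix $d^*>d/2$ and let $Y$ be the
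Hilbert space of complex sequences $\zeta=(\xi_s,\eta_s)_{s\in\Z^d}$ with the
norm
$$
\|\zeta\|_Y^2=\sum_s\max(1,|s|)^{2d^*}\big(|\xi_s|^2+|\eta_s|^2\big).
$$
Put $\zeta^*=(\bar\eta,\bar\xi)$. The vectors with $\zeta^*=\zeta$ are called
real and form the space $Y^R$. In the variables
$$
u=\sum_s\frac{\xi_s\varphi_s+\eta_s\varphi_{-s}}{\sqrt{2\lambda_s}},\qquad
u_t=i\sum_s\sqrt{\lambda_s/2}\,(\xi_s\varphi_s-\eta_s\varphi_{-s})
$$
equation \eqref{beam} is the following system in $Y^R$:
\be\label{ham}
\dot\zeta=X_H(\zeta),\qquad H=H_2+P,\quad H_2=\sum_s\lambda_s\xi_s\eta_s,\quad
P=\int_{\T^d}G(x,u)\,dx,
\ee
where $X_f=i(\p_\eta f,-\p_\xi f)$.

\subsection{Admissible sets and their matrices}
As in \cite{EGK1}, a set $\A=\{a_1,\dots,a_n\}\subset\Z^d$ is {\it admissible} if
the norms $|a_j|$ are distinct. It is {\it strongly admissible} if, in addition,
for $j\ne l$ at most two points $s\in\Z^d$ satisfy $|s|=|a_j|$ and
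$|a_j+a_l-s|=|a_l|$. We write $\om_j=\lambda_{a_j}$. For
$I\in\R^n_+=(0,\infty)^n$ the linear equation has the invariant torus
$$
U_I(\theta):\qquad \xi_{a_j}=\bar\eta_{a_j}=\sqrt{I_j}\,e^{i\theta_j},\qquad
\xi_s=\eta_s=0\ \text{ for } s\notin\A .
$$
Define the symmetric matrix $M$ by
\be\label{M}
M_{jl}=\frac{3\,(2-\delta_{jl})}{(2\pi)^d\,\om_j\om_l},\qquad 1\le j,l\le n.
\ee
It is invertible, since the eigenvalues of $(2-\delta_{jl})$ lie in
$\{-1,2n-1\}$. For a non-zero $\sigma\in\{-1,0,1\}^n$ let
\be\label{Hs}
\Hc_\sigma(I)=\big(\sigma_j\sqrt{I_j}\,M_{jl}\sqrt{I_l}\,\big)_{j,l\in
\operatorname{supp}\sigma}.
\ee
For $p\in\Z^d\setminus\{0\}$ set $\sigma_j(p)=\pm1$ if $|a_j\pm p|=|a_j|$, and
$\sigma_j(p)=0$ if neither equality holds. (They cannot hold together.) Only
finitely many vectors $\sigma(p)$ are non-zero.

\begin{definition}
A vector $I\in\R^n_+$ is elliptic if all the matrices $\Hc_{\sigma(p)}(I)$ with
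$\sigma(p)\ne0$ have real spectrum.
\end{definition}

\subsection{Statement of the main result}
A Borel set $\fJ\subset\R_+^n$ has {\it density one} (respectively {\it positive
density}) at the origin if its relative measure in
$\{I\in\R^n_+:|I|<\nu\}$ tends to one (respectively has a positive lower limit)
as $\nu\to0$. A solution on an invariant torus is {\it linearly stable} if every
solution of the linearised equation is the sum of a curve bounded in $Y$ and a
term of size $O(|t|)$ tangent to the torus. The last term is unavoidable, because
the frequency varies from torus to torus.

\begin{theorem}\label{main}
There is a Borel set $\Cc\subset[1,2]$ of zero measure with the following
property. Let $m\notin\Cc$, let $\A\subset\Z^d$ be admissible, $|\A|=n\ge1$, and
let $g$ satisfy \eqref{g}. Then there are a Borel set
$\fJ\subset\{I\in\R^n_+:|I|<1\}$ of density one at the origin and continuous maps
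$U:\T^n\times\fJ\to Y^R$ and $\om':\fJ\to\R^n$, the first of them analytic in
$\theta$, such that
\be\label{est}
\|U(\theta,I)-U_I(\theta)\|_Y\le|I|,\qquad |\om'(I)-\om-MI|\le|I|^{3/2},
\ee
and the following holds.

i) All the curves $t\mapsto U(\theta+t\om'(I),I)$ solve \eqref{ham}.

ii) $\fJ$ is a countable disjoint union of compact sets of positive measure, over
each of which $U$ and $\om'$ are $C^\infty$ in the sense of Whitney.

iii) The equation linearised along a solution in i) is reducible to constant
coefficients. If $I$ is elliptic, the solution is linearly stable. If not, the
linearised equation has an exponentially growing solution. The set $\fJ_e$ of
elliptic $I\in\fJ$ has positive density at the origin, and $\fJ_e=\fJ$ if $d=1$
or $n=1$. For each $d\ge2$ there is a strongly admissible set with $n=2$ for
which $\fJ\setminus\fJ_e$ has positive density at the origin.
\end{theorem}

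\begin{remark}
1) The two main theorems of \cite{EGK1} give density one for strongly admissible
sets and positive density for admissible sets. They have the bounds
$C|I|^{1-\alpha_*}$ and $C|I|^{1+c\alpha_*}$ in \eqref{est}, and $C^1$-smoothness
in ii). Their stability criterion, triviality of the hyperbolic part of the
normal form, is ellipticity of $I$ (see Lemma~\ref{l:hess}). So
Theorem~\ref{main} contains both, with the following correction.

2) In \cite{EGK1} the matrix $M$ is printed with $4-3\delta_{jl}$ in place of
$2-\delta_{jl}$. The reason is that the formula for $Z_4^+$ there counts twice
each product of two different actions from $\A$. The same slip enters the
diagonal of the matrix $K(\rho)$ of that paper, and \eqref{Hs} gives the
corrected blocks. For $n=1$ nothing changes. The value \eqref{M} is forced by the
rest of the statement. Indeed, let i) hold with $U=U_I+o(|I|^{1/2})$, and take
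the coefficient of $e^{i\theta_j}$ in the equation for $\xi_{a_j}$. By \eqref{Z}
below this gives $\om'=\om+MI+o(|I|)$ whenever the $I_j$ are comparable.

3) The set $\Cc$ is explicit and does not depend on $d$. It consists of the
algebraic numbers and the $U$-numbers of Mahler's classification \cite{Ma}. For
instance, $m=e-1$ is allowed.
\end{remark}

\noindent{\bf Notation.} The mean of $f$ over $\theta\in\T^n$ is $\av f$, and
$T_Kf$ is the part of its Fourier series with $|k|\le K$. We write
$\ad_AS=AS-SA$. For a smooth function of angles and parameters, $f=\Oc(\nu^a)$
means that $\|f\|_{C^r}\le C_r\nu^a$ for every $r$. Constants $C$ may depend on
$d,d^*,m,\A,g$, and in Section~\ref{s:proof} on a fixed ball $\D$. They never
depend on $\nu$, $k$, $K$ or the step of the iteration. The parameter $\nu>0$ is
always sufficiently small.

\section{Small divisors}

\subsection{The rotating frame}
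Let $\I_j=\sum_{|s|=|a_j|}\xi_s\eta_s$ and $N_j=X_{\I_j}$. The linear operator
$N_j$ multiplies $\xi_s$ by $i$ and $\eta_s$ by $-i$ if $|s|=|a_j|$, and
annihilates the other coordinates. Write
$$
X_{H_2}=\om\cdot N+\Lambda .
$$
The operator $\Lambda$ is diagonal. Its eigenvalues are $i\mu$, where $\mu$ runs
over
$$
\Sigma=\{0\}\cup\{\pm\lambda_s:\ |s|\ne|a_1|,\dots,|a_n|\}.
$$
Let $E_\mu$ be the eigenspaces. Thus $E_0$ consists of all modes on the spheres
$|s|=|a_j|$. We denote by $\Pi$ the orthogonal projection on $E_0$, and put
$D=\dim E_0$ and $E_0^R=E_0\cap Y^R$. Since $|s|^2$ is an integer, we have for
$\mu\ne\mu'$ in $\Sigma$ and $T\ge1$
\be\label{spec}
|\mu-\mu'|\ge\sqrt3-\sqrt2>\tfrac14,\qquad |\mu|\dist(\mu,\Z)\le2,\qquad
\sum_{|\mu|\le T}\dim E_\mu\le CT^{d/2}.
\ee

Let $Y^+$ be the domain of $\Lambda$, with the norm
$\|z\|^2=\sum_\mu\max(1,|\mu|)^2\|z^\mu\|_Y^2$, where $z^\mu\in E_\mu$ are the
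components of $z$. It corresponds to the Sobolev space $H^{d^*+2}$. Let $\M$ be
the space of bounded operators $Y\to Y^+$, with the operator norm $\|\cdot\|$.
This norm dominates the operator norms on $Y$ and on $Y^+$, so $\M$ is a Banach
algebra. An operator $S$ has blocks $S^{\mu\mu'}:E_{\mu'}\to E_\mu$. We write
$S^\mu=S^{\mu\mu}$ and $\diag S=\bigoplus_\mu S^\mu$, so that
$\|\diag S\|\le\|S\|$.

We shall use the indefinite Hermitian form
$$
[\zeta,\zeta']=\sum_s\big(\xi_s\bar\xi'_s-\eta_s\bar\eta'_s\big),
\qquad\text{for which}\qquad [X_f(\zeta),y]=i\,df(\zeta)\,y^*.
$$
An operator is {\it real} if it commutes with $*$, and {\it hamiltonian} if it is
real and skew-symmetric for this form. If $f$ is real on $Y^R$, the last formula
shows that $dX_f$ is hamiltonian at real points.

We look for a torus and its frequency in the form
\be\label{ansatz}
U(\theta)=\sqrt\nu\,e^{\theta\cdot N}z(\theta),\qquad \Om=\om+\nu\varpi .
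\ee
Then
\be\label{E}
\Om\cdot\p_\theta U-X_H(U)=\sqrt\nu\,e^{\theta\cdot N}\E(z),\qquad
\E(z)=\Om\cdot\p_\theta z-\Lambda z-F(\theta,z),
\ee
where
$$
F(\theta,z)=\nu^{-1/2}e^{-\theta\cdot N}X_P\big(\sqrt\nu\,e^{\theta\cdot N}z\big)
-\nu(\varpi\cdot N)z .
$$
The linearisation of $\E$ is $L_z=\Om\cdot\p_\theta-\Lambda-dF(\theta,z)$, where
$d$ is the differential in $z$.

The map $\zeta\mapsto u$ is bounded from $Y$ to the algebra $H^{d^*+1}$, and
$\p P/\p\eta_s=(2\lambda_s)^{-1/2}\int g(x,u)\varphi_{-s}\,dx$, with a similar
formula for $\p P/\p\xi_s$. So $X_P$ maps a neighbourhood of the origin in $Y$
holomorphically to $Y^+$, and vanishes to the third order at the origin. Hence,
for $|\Im\theta|<2$ and $(z,\varpi)$ in any fixed ball of $Y\times\C^n$,
\be\label{F}
F\ \text{is holomorphic with values in }Y^+,\qquad
\|F\|+\|dF\|+\|d^2F\|\le C\nu .
\ee
For real arguments $F$ is real and $dF\in\M$ is hamiltonian.

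\subsection{Non-resonance of the unperturbed frequencies}\label{s:mass}
For a polynomial $Q$ let $|Q|$ be the largest modulus of its coefficients. We
define the Borel set $\Cc$ as follows: $m\notin\Cc$ if for every $r\in\N$ there
is $t\in\N$ such that
\be\label{mahler}
|Q(m)|\ge t^{-1}|Q|^{-t}\quad\text{for all non-zero integer polynomials $Q$ of
degree $\le r$.}
\ee
This set has zero measure. Indeed, if $|Q(m)|<\delta\le1$, then $m$ is within
$\delta^{1/r}$ of a root of $Q$. There are at most $C_rh^r$ polynomials with
$|Q|=h$. So \eqref{mahler} fails on a set of measure at most
$C_rt^{-1/r}\sum_{h\ge1}h^{r-t/r}$, which tends to zero as $t\to\infty$. From now
on $m\notin\Cc$.

\begin{proposition}\label{p:mass}
There are $\gamma\in(0,1]$ and $\tau_0\ge1$ such that
$$
\dist\big(k\cdot\om,\ \Z\cup(\Sigma-\Sigma)\big)\ge2\gamma|k|^{-\tau_0}
\qquad\text{for all }k\in\Z^n\setminus\{0\}.
$$
\end{proposition}

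\begin{proof}
Let $f=k\cdot\om+l-\mu+\mu'$, where $l\in\Z$, $\mu,\mu'\in\Sigma$ and
$|k|,|l|,|\mu|,|\mu'|\le T$. Collecting equal frequencies, we write
$$
f=l+\sum_{j=1}^rl_j\sqrt{p_j^2+m},\qquad r\le n+2,
$$
with distinct integers $0\le p_j\le CT$ and integers $0<|l_j|\le CT$. Here
$r\ge1$, because $k\ne0$ and the $\om_j$ are distinct and do not belong to
$\Sigma$. The product of the $2^r$ expressions $l+\sum\pm l_j\sqrt{p_j^2+m}$ is
even in each square root. So it is an integer polynomial $Q(m)$ of degree at most
$2^{n+1}$, and $|Q|\le CT^C$. No factor vanishes identically in $m$, since its
derivative is unbounded as $m\downarrow-\min p_j^2$. The factors are analytic,
so $Q\ne0$. Each factor is at most $CT^2$, and \eqref{mahler} gives
$|f|\ge C^{-1}T^{-C}$.

Taking $\mu=\mu'=0$ we get $\dist(k\cdot\om,\Z)\ge2\kappa|k|^{-t}$ for some
$\kappa>0$ and $t\ge1$. Now suppose that $|k\cdot\om-\mu+\mu'|<\kappa|k|^{-t}$.
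Then $|\mu-\mu'|\le C|k|$, and $\min(|\mu|,|\mu'|)\le C|k|^t$ by \eqref{spec}. So
the bound for $f$ applies with $l=0$ and $T=C|k|^t$.
\end{proof}

We fix the exponents
\be\label{tau}
\tau_1=\tau_0+n+2,\qquad \tau=(d+1)\tau_1+(n+1)D^2 .
\ee

\subsection{The homological equations}
A {\it normal form} is an operator $A=\Lambda+B$, where $B=\diag B\in\M$ is
hamiltonian and $\|B\|\le1/16$. Let $\Sp A$ consist of $0$ and the eigenvalues of
all the blocks $-iA^\mu$, and put
$$
\Gamma(A)=\Z\cup(\Sp A-\Sp A)\subset\C .
$$
If $\mu\ne0$, the form $[\cdot,\cdot]$ is proportional on $E_\mu$ to the scalar
product, and $\|B^\mu\|_{Y\to Y}\le\|B\|/|\mu|$. Therefore
\be\label{herm}
\text{for $\mu\ne0$ the block $-iA^\mu$ is Hermitian and is within $3/|\mu|$ of an
integer.}
\ee
The block $-iA^0$ may have non-real eigenvalues and Jordan cells.

\begin{lemma}\label{l:hom}
There is $b>0$ such that the following holds for all large $K$. Let $A$ be a
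normal form, let $\Om\in\R^n$, $|\Om-\om|\le1$, and assume that
\be\label{mel}
\dist(k\cdot\Om,\Gamma(A))\ge K^{-\tau-1}\qquad\text{for }0<|k|\le K .
\ee
Then for $0<|k|\le K$, $y\in Y^+$ and $R\in\M$ the equations
$$
(ik\cdot\Om-A)w=y,\qquad (ik\cdot\Om-\ad_A)S=R
$$
have unique solutions $w\in Y^+$ and $S\in\M$, and $\|w\|\le K^b\|y\|$,
$\|S\|\le K^b\|R\|$. The same is true for $k=0$ in the subspaces $\ker\Pi$ and
$\ker\diag$.
\end{lemma}

\begin{proof}
The operator $T=ik\cdot\Om-\ad_A$ acts separately on each block $S^{\mu\mu'}$.
We first show that its inverse on a block is bounded by $K^C$ (for $k=0$ we only
consider $\mu\ne\mu'$). There are three cases.

If $|k\cdot\Om-\mu+\mu'|\ge1/4$, then $T$ is within $1/8$ of a scalar of modulus
at least $1/4$. By \eqref{spec} this covers $k=0$.

If $k\ne0$ and $|\mu|,|\mu'|\ge K^{\tau+2}$, then by \eqref{herm} $T$ is within
$6K^{-\tau-2}$ of a scalar $i(k\cdot\Om-l)$, $l\in\Z$. This scalar has modulus at
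least $K^{-\tau-1}$.

In the remaining case $|\mu|,|\mu'|\le2K^{\tau+2}$. So $E_\mu$ and $E_{\mu'}$ have
dimension at most $K^C$, and we may use the Hilbert--Schmidt norm. Diagonalise in
orthonormal bases those of $A^\mu,A^{\mu'}$ whose index is not zero. Then $T$
becomes an orthogonal sum of matrices of size at most $D^2$ and of norm at most
$K^C$. By \eqref{mel} their eigenvalues have modulus at least $K^{-\tau-1}$, and
Cramer's rule gives the bound.

The same three cases, with $\mu'=0$ and with $A^{\mu'}$ replaced by the zero
operator on $\C$, bound $(ik\cdot\Om-A^\mu)^{-1}$. This solves the first
equation.

To sum the blocks in the second equation, write $T=T_0+W$, where
$$
T_0=1-\ad_\Lambda,\qquad W=ik\cdot\Om-1-\ad_B .
$$
The norm of $W$, on $\M$ and on each block, is at most $CK$. The operator $T_0$
multiplies a block by the scalar $1-i(\mu-\mu')$. Its inverse is the strong
integral
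$$
T_0^{-1}R=\int_0^\infty e^{-t}\,e^{t\Lambda}Re^{-t\Lambda}\,dt ,
$$
which has norm at most one on $\M$, since $e^{t\Lambda}$ is unitary on $Y$ and on
$Y^+$. On each block we have
$$
T^{-1}R=T_0^{-1}R-WT_0^{-2}R+W^2T_0^{-2}T^{-1}R .
$$
The first two terms define an operator of norm at most $CK\|R\|$. The blocks of
the third are bounded by $K^C\|R\|(1+|\mu-\mu'|^2)^{-1}$. By \eqref{spec} these
bounds are summable over $\mu$ uniformly in $\mu'$, and vice versa. Schur's test
finishes the proof.
\end{proof}

\section{The averaged Hamiltonian}

\subsection{Its critical points}
Let $c=(\xi,\eta)\in E_0$. The function $u$ corresponding to
$e^{\theta\cdot N}c$ is
$$
u=\sum_j\frac{e^{i\theta_j}\psi_j+e^{-i\theta_j}\tilde\psi_j}{\sqrt{2\om_j}},
\qquad \psi_j=\sum_{|s|=|a_j|}\xi_s\varphi_s,\quad
\tilde\psi_j=\sum_{|s|=|a_j|}\eta_s\varphi_{-s}.
$$
So $\av{u^5}=0$ and
$\av{u^4}=\frac32\sum_{j,l}(2-\delta_{jl})(\om_j\om_l)^{-1}
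\psi_j\tilde\psi_j\psi_l\tilde\psi_l$. Integration in $x$ gives
\be\label{Z}
Z(c):=\int_{\T^d}\av{u^4}\,dx=\frac12\sum_{p\in\Z^d}\I(p)\cdot M\I(-p),\qquad
\I_j(p)=\sum_{\substack{|s|=|s'|=|a_j|\\ s-s'=p}}\xi_s\eta_{s'} .
\ee
Note that $\I_j(0)=\I_j$. Let $h=Z-\varpi\cdot\I(0)$. Since $F$ is the
hamiltonian vector field of
$\nu^{-1}P(\sqrt\nu e^{\theta\cdot N}z)-\nu\varpi\cdot\I(0)$, we have
\be\label{avF}
\Pi\av{F(\cdot,c)}=\nu X_h(c)+\Oc(\nu^2),\qquad
\av{dF(\cdot,c)}^0=\nu\,dX_h(c)+\Oc(\nu^2).
\ee

Let $V_p\subset E_0$ be the subspace with the coordinates $\xi_{a_j+p}$, where
$|a_j+p|=|a_j|$, and $\eta_{a_j-p}$, where $|a_j-p|=|a_j|$. Then
$$
E_0=V_0\oplus V',\qquad V'=\bigoplus_{p\ne0}V_p .
$$
The space $V_0$ consists of the modes in $\A$. For $p\ne0$ the space $V_p$ has
one coordinate $x_j$ for each $j\in\operatorname{supp}\sigma(p)$, and on it
$[x,x]=\sum\sigma_j(p)|x_j|^2$. For $\rho\in\R^n_+$ let $c_\rho=U_\rho(0)$. The
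$2n$ real vectors $N_jc_\rho$ and $\p_{\rho_j}c_\rho$ form a basis of $V_0$.

\begin{lemma}\label{l:hess}
Let $\varpi=M\rho$. Then $X_h(c_\rho)=0$, and the operator
$\Hc(\rho)=-i\,dX_h(c_\rho)$ preserves each $V_p$. Its square vanishes on $V_0$.
On $V_p\ne\{0\}$, $p\ne0$, its matrix is $\Hc_{\sigma(p)}(\rho)$.
\end{lemma}

\begin{proof}
Up to a constant, $h$ is the sum in \eqref{Z} with $\I(0)$ replaced by
$\I(0)-\rho$. All factors in this sum vanish at $c_\rho$, and their differentials
there are
$$
\ell_j(p)=\sqrt{\rho_j}\,(\xi_{a_j+p}+\eta_{a_j-p}),
$$
where coordinates off the sphere $|s|=|a_j|$ are omitted. So $c_\rho$ is a
critical point, and the quadratic part of $h$ at it is
$\frac12\sum_p\ell(p)\cdot M\ell(-p)$. Hence the components $\xi_{a_j+p}$ and
$\eta_{a_j-p}$ of $\Hc(\rho)\zeta$ are $\sqrt{\rho_j}(M\ell(p))_j$ and
$-\sqrt{\rho_j}(M\ell(p))_j$. For $p\ne0$ this is \eqref{Hs}. For $p=0$ it shows
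that $\ell(0)$ vanishes on the image of $\Hc(\rho)$.
\end{proof}

\subsection{Non-degeneracy}

\begin{lemma}\label{l:nondeg}
For every $\rho\in\R^n_+$ the operator $\Hc(\rho)$ is invertible on $V'$. For
$\rho$ outside the zero set of a non-trivial polynomial, the form $[\cdot,\cdot]$
is definite on the root space of each non-zero real eigenvalue of $\Hc(\rho)$.
\end{lemma}

We call the points outside this zero set {\it regular}.

\begin{proof}
Let $J=\operatorname{supp}\sigma$ and $y_j=\sigma_jM_{jj}\rho_j$. A diagonal
matrix conjugates $\Hc_\sigma(\rho)$ to $(y_j(2-\delta_{jl}))_{j,l\in J}$, which
is a rank-one perturbation of a diagonal matrix. So the characteristic polynomial
is
\be\label{chi}
\chi_\sigma=\prod_{j\in J}(t+y_j)-2\sum_{j\in J}y_j\prod_{l\in J\setminus\{j\}}(t+y_l).
\ee
At $t=0$ it equals $(1-2|J|)\prod y_j\ne0$. This proves the first assertion.

We claim that $\chi_\sigma$ is irreducible in $\C[t,\rho]$. Fix $j\in J$. Let
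$\chi'$ be the polynomial \eqref{chi} for the set $J\setminus\{j\}$, and let
$\pi'=\prod_{l\in J\setminus\{j\}}(t+y_l)$. Then
$$
\chi_\sigma=t\chi'+y_j(\chi'-2\pi').
$$
If $\chi_\sigma$ were reducible, it would have an irreducible factor free of
$y_j$. This factor divides $t\chi'$ and $\chi'-2\pi'$, hence also $t\pi'$. So it
is $t$ or some $t+y_l$. But \eqref{chi} does not vanish identically for $t=0$ or
for $t=-y_l$, and the claim follows.

The polynomials $\chi_\sigma$ are monic in $t$. They are distinct, because the
sum of the roots of $\chi_\sigma$ is $\sum\sigma_jM_{jj}\rho_j$. Hence the
discriminant of $\prod_\sigma\chi_\sigma$ with respect to $t$ is a non-trivial
polynomial in $\rho$. Where it does not vanish, a real eigenvalue $t\ne0$ of
$\Hc(\rho)$ belongs to exactly one matrix $\Hc_\sigma$, and is simple for it. Let
$x$ be a real eigenvector. Then $(\sigma_jx_j)$ is a left eigenvector, so
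$\sum\sigma_jx_j^2\ne0$ by simplicity. The root space of $t$ is spanned by the
copies of $x$ in the spaces $V_p$ with $\sigma(p)=\sigma$. These copies are
orthogonal for $[\cdot,\cdot]$, and the form has the same non-zero value on all
of them.
\end{proof}

Thus the eigenvalues may be multiple for all $\rho$, but only because equal
blocks are repeated. This is why strong admissibility will not be needed.

\section{KAM}

\subsection{A KAM theorem with a counterterm}
Our parameter is $q=(\varpi,c)$, and $\Om=\om+\nu\varpi$. It varies in a closed
ball $\Pc\subset\R^n\times E_0^R$ whose interior contains all the points
$(M\rho,c_\rho)$ with $|\rho|\le1$. For $1\le K\le\infty$ we call a pair
$(\Om,A)$ {\it non-resonant below $K$} if
\be\label{dioph}
\dist(k\cdot\Om,\Gamma(A))\ge\gamma|k|^{-\tau}
\ee
for $0<|k|<K$. Put $\eps(K)=\exp(-\frac12K^{1/3})$ and $\eps(\infty)=0$.

\begin{theorem}\label{kam}
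For small $\nu$ there are real vectors $z(\theta,q)\in Y^+$ and
$\beta(q)\in E_0$, real operators $\Phi(\theta,q)\in1+\M$ and normal forms
$A(q)=\Lambda+B(q)$, all $C^\infty$ on $\T^n\times\Pc$ and analytic in $\theta$,
with the following properties.

a) $z=c+\Oc(\nu^{2/3})$, $\Phi=1+\Oc(\nu^{2/3})$, and
$$
\beta=-\Pi\av{F(\cdot,c)}+\Oc(\nu^{5/3}),\qquad
B=\diag\av{dF(\cdot,c)}+\Oc(\nu^{5/3}).
$$

b) Suppose that $(\Om,A)$ is non-resonant below $K$ at a point $q$. Then on
$\T^n\times\{q\}$ the function $\er=\E(z)-\beta$ and its first derivatives in
$(\theta,q)$ are bounded in $Y$ by $C\eps(K)$. Moreover,
$L_z\circ\Phi-\Phi\circ(\Om\cdot\p_\theta-A)$ is the multiplication by an operator
$Y^+\to Y$ of norm at most $C\eps(K)$.
\end{theorem}

\subsection{Proof of Theorem \ref{kam}}
{\it Step 1: the inductive statement.} With the constant of \eqref{F} put
$$
\eps_0=C\nu,\quad \eps_{j+1}=\eps_j^{7/4},\quad K_j=(\log\eps_j^{-1})^3,\quad
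s_0=2,\quad s_{j+1}=s_j-K_j^{-1/2}.
$$
For small $\nu$ all $s_j$ exceed $1$, and any fixed power of $K_j$ is less than
any fixed positive power of $\eps_j^{-1}$. We construct sets
$\Pc=\Pc_0\supset\Pc_1\supset\cdots$, and denote by $O_j$ the complex
$K_j^{-b-2}$-neighbourhood of $\Pc_j$. On $\{|\Im\theta|<s_j\}\times O_j$ we
construct holomorphic maps $\mathbf x_j=(z_j,\beta_j,\Phi_j,B_j)$, where
$\beta_j\in E_0$ and $B_j=\diag B_j$ do not depend on $\theta$. With
$A_j=\Lambda+B_j$ they will satisfy
\be\label{ind}
\E(z_j)=\beta_j+\er_j,\quad
\Phi_j^{-1}L_{z_j}\Phi_j=\Om\cdot\p_\theta-A_j-R_j,\quad
\|\er_j\|,\|R_j\|\le\eps_j,
\ee
\be\label{incr}
\|\mathbf x_j-\mathbf x_{j-1}\|\le K_{j-1}^C\eps_{j-1}\qquad(j\ge1).
\ee
The norms are suprema of the norms in $Y^+$ and $\M$, and operator identities are
understood on $Y^+$-valued functions. For real arguments $z_j$ and $\beta_j$ will
be real, $\Phi_j$ will be real and preserve $[\cdot,\cdot]$, and $B_j,R_j$ will
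be hamiltonian.

We start with $\mathbf x_0=(c,0,1,0)$, so that $\er_0=-F(\theta,c)$ and
$R_0=dF(\theta,c)$. Suppose that $\mathbf x_0,\dots,\mathbf x_j$ are constructed.
By \eqref{incr}, $\mathbf x_j$ is within $\nu^{2/3}$ of $\mathbf x_0$. In Steps
2--4 we drop the index $j$ and write $+$ for $j+1$.
\medskip

\noindent{\it Step 2: the parameters.} Let $\Pc_+$ be the set of points of
$\Pc_j$ at which $(\Om,A)$ satisfies \eqref{mel}. Cauchy's estimate, applied to
each increment \eqref{incr}, gives $\|\p_qB\|\le1$ on $O_+$. So at a point of
$O_+$ the operators of Lemma~\ref{l:hom} differ from those at a point of $\Pc_+$
by block-preserving operators of norm at most $(K+2)K^{-b-2}\le\frac12K^{-b}$. By
the Neumann series their inverses exist on $O_+$, are holomorphic, and are
bounded by $2K^b$.

Each term of the Fourier series of a function $y$ is bounded in the strip
$|\Im\theta|<s$ by $\|y\|$. So solving a homological equation with the right-hand
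side $T_Ky$ costs a factor $K^C$. In the strip $|\Im\theta|<s_+$ we have
\be\label{tail}
\|y-T_Ky\|\le K^Ce^{-\sqrt K}\|y\|\le\eps\|y\|,
\ee
where $\|y\|$ is the norm in the larger strip.
\medskip

\noindent{\it Step 3: the torus.} Since $\Phi$ is close to $1$, there is a unique
$\beta'\in E_0$ such that $y=\Phi^{-1}(\er-\beta')$ satisfies $\Pi\av y=0$, and
$\|\beta'\|+\|y\|\le C\eps$. Solve
$$
(\Om\cdot\p_\theta-A)w=-T_Ky,\qquad \Pi\av w=0,
$$
and put $z_+=z+\Phi w$, $\beta_+=\beta+\beta'$. Then $\|w\|\le K^C\eps$, and by
\eqref{ind}
$$
\er_+=\Phi\,(y-T_Ky-Rw)-\big(F(\theta,z_+)-F(\theta,z)-dF(\theta,z)\Phi w\big).
$$
By \eqref{F} and \eqref{tail}, $\|\er_+\|\le K^C\eps^2\le\eps_+$.
\medskip

\noindent{\it Step 4: the frame.} Let $\mathcal L=\Om\cdot\p_\theta-A$. Then
$\Phi^{-1}L_{z_+}\Phi=\mathcal L-R'$, where
$$
R'=R+\Phi^{-1}\big(dF(\theta,z_+)-dF(\theta,z)\big)\Phi,\qquad \|R'\|\le K^C\eps .
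$$
Put $B'=\diag\av{R'}$ and $R''=T_KR'-B'$, and solve
$$
\Om\cdot\p_\theta S-\ad_AS=R'',\qquad \diag\av S=0 .
$$
Then $\|S\|\le K^C\eps$. Set $\Phi_+=\Phi e^S$ and $B_+=B+B'$. The equation for
$S$ says that $\mathcal LS-S\mathcal L=R''$. Hence
$\frac d{dt}\,e^{-tS}\mathcal Le^{tS}=e^{-tS}R''e^{tS}$, and the second identity
in \eqref{ind} holds with
$$
R_+=e^{-S}R'e^S-B'-\int_0^1e^{-tS}R''e^{tS}\,dt=R'-T_KR'+O(K^C\eps^2).
$$
By \eqref{tail}, $\|R_+\|\le\eps_+$. The bound \eqref{incr} is clear.

For real arguments $y$ is real and $R',B',R''$ are hamiltonian. The equations for
$w$ and $S$ are then invariant under $*$, and the equation for $S$ is also
satisfied by minus the adjoint of $S$ for $[\cdot,\cdot]$. These equations are
uniquely solvable block by block. So $w$ is real and $S$ is hamiltonian. This
gives the required symmetries and completes the induction.
\medskip

\noindent{\it Step 5: the limit.} Mollifying indicator functions, we get real
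$C^\infty$ functions $\phi_j$ of the real parameter $q$ that equal $1$ near
$\Pc_j$, are supported in its $\frac12K_j^{-b-2}$-neighbourhood, and satisfy
$\|\phi_j\|_{C^r}\le C_rK_j^{(b+2)r}$. Define
\be\label{sum}
\mathbf x=(z,\beta,\Phi,B)=\mathbf x_0+\sum_{j\ge0}\phi_{j+1}(\mathbf x_{j+1}-\mathbf x_j).
\ee
By \eqref{incr} and Cauchy's estimate, the $j$-th term has $C^r$-norm at most
$C_rK_j^{C_r}\eps_j$ for $|\Im\theta|\le1/2$. So $\mathbf x$ has the stated
regularity and symmetries, and $\mathbf x=\mathbf x_0+\Oc(\nu^{2/3})$.

Since $A_0=\Lambda$ and $K_0$ is logarithmic in $\nu$, Proposition~\ref{p:mass}
gives for $0<|k|\le K_0$
$$
\dist(k\cdot\Om,\Gamma(A_0))\ge2\gamma K_0^{-\tau_0}-C\nu K_0\ge K_0^{-\tau-1}.
$$
Thus $\Pc_1=\Pc$ and $\mathbf x=\mathbf x_1+\Oc(\nu^{5/3})$. By construction
$\beta_1=-\Pi\av{F(\cdot,c)}$ and $B_1=\diag\av{dF(\cdot,z_1)}$. As
$z_1=c+\Oc(\nu^{2/3})$, assertion a) follows from \eqref{F}.

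It suffices to prove b) for $K<\infty$. If $q\in\Pc_j$, then
$\phi_1=\dots=\phi_j=1$ near $q$, so
\be\label{close}
\|\mathbf x-\mathbf x_j\|_{C^2}\le\sqrt{\eps_j}\qquad\text{near }\T^n\times\{q\}.
\ee
By Lemma~\ref{l:eig}, every point of $\Gamma(A_j(q))$ is then within
$C\eps_j^{1/(2D)}$ of $\Gamma(A(q))$. If also $K_j<K$, then \eqref{dioph} implies
\eqref{mel} for $A_j$ and $K_j$, that is, $q\in\Pc_{j+1}$. By induction
$q\in\Pc_j$ for the first $j$ with $K_j\ge K$. For this $j$ we have
$\sqrt{\eps_j}\le\eps(K)$, and b) follows from \eqref{ind}, \eqref{close} and
Cauchy's estimate for $\er_j$. \qed

\section{Proof of Theorem \ref{main}}\label{s:proof}

Fix a regular point $\rho_*$ in the shell
$\mathcal S=\{\rho\in\R^n_+:\frac12<|\rho|<1\}$. By Lemma~\ref{l:nondeg} we may
apply Lemma~\ref{l:krein} to $\Hc(\rho_*)$. It gives a number $\delta>0$ and a
neighbourhood $\mathcal U$. Let $\D\subset\mathcal S$ be any closed ball with
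centre $\rho_*$ such that $\Hc(\D)\subset\mathcal U$.

\subsection{Removing the counterterm}
Take $c=c_\rho+c'$, where $\rho\in\D$ and $c'\in V'\cap Y^R$ is small. Let $W$ be
the real span of the vectors $\p_{\rho_j}c_\rho$, which does not depend on
$\rho$. We solve for $(\varpi,c')$ the equation
\be\label{bif}
-\nu^{-1}\beta(\varpi,c_\rho+c')=0\quad\text{in }E_0^R/W .
\ee
By Theorem~\ref{kam} a) and \eqref{avF}, its left-hand side is
$X_h(c_\rho+c')+\Oc(\nu^{2/3})$. By Lemma~\ref{l:hess} the main term vanishes at
$(\varpi,c')=(M\rho,0)$, and its differential there is
$$
(\dot\varpi,\dot c')\mapsto-(\dot\varpi\cdot N)c_\rho+i\Hc(\rho)\dot c'.
$$
By Lemma~\ref{l:nondeg} this is an isomorphism onto $E_0^R/W$. The implicit
function theorem gives a smooth solution of \eqref{bif} on $\D$ with
$\varpi=M\rho+\Oc(\nu^{2/3})$ and $c'=\Oc(\nu^{2/3})$. We substitute it in the
objects of Theorem~\ref{kam}. They become smooth functions of $\rho\in\D$, and
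\be\label{asym}
\begin{gathered}
\Om=\om+\nu M\rho+\Oc(\nu^{5/3}),\qquad z=c_\rho+\Oc(\nu^{2/3}),\qquad B=\Oc(\nu),\\
\Hc_\nu(\rho):=(i\nu)^{-1}A^0=\Hc(\rho)+\Oc(\nu^{2/3}).
\end{gathered}
\ee
In particular $\Hc_\nu(\D)\subset\mathcal U$. Put
$v_j=(\p_{\theta_j}+N_j)z$. For $U$ as in \eqref{ansatz} we then have
$\p_{\theta_j}U=\sqrt\nu e^{\theta\cdot N}v_j$.

The remaining $n$ components of $\beta$ are controlled by the hamiltonian
structure.

\begin{lemma}\label{l:counter}
If $(\Om,A)$ is non-resonant below $K$ at $\rho$, then on $\T^n\times\{\rho\}$
the function $\E(z)$ and its first derivatives in $(\theta,\rho)$ are bounded in
$Y$ by $C\eps(K)$.
\end{lemma}

\begin{proof}
The function $[X_H(U),\p_{\theta_j}U]=i\p_{\theta_j}(H\circ U)$ has zero mean. So
has $[\p_{\theta_l}U,\p_{\theta_j}U]$: it is antisymmetric in $l,j$ because $U$ is
real, while its mean is symmetric by integration by parts. By \eqref{E},
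$\av{[\E(z),v_j]}=0$ everywhere on $\D$. By \eqref{bif} we can write
$\beta=\sum t_l\,\p_{\rho_l}c_\rho$, and so
$$
\sum_lt_l\,[\p_{\rho_l}c_\rho,\av{v_j}]=-\av{[\er,v_j]},\qquad 1\le j\le n .
$$
The matrix of this system is
$[\p_{\rho_l}c_\rho,N_jc_\rho]+\Oc(\nu^{2/3})=-i\delta_{jl}+\Oc(\nu^{2/3})$. By
Theorem~\ref{kam} b), the $t_l$ and their first derivatives are $O(\eps(K))$ at
the given point. The same follows for $\E(z)=\beta+\er$.
\end{proof}

\subsection{The tangent directions}
The zero eigenvalue of $\Hc(\rho)$ has Jordan cells, so a general perturbation
would split it in a non-Lipschitz way. The next lemma shows that here the
splitting is negligible. Let
$$
w_j=\Pi\av{\Phi^{-1}v_j},\qquad w_j'=\Pi\av{\Phi^{-1}\p_{\rho_j}z}.
$$
These $2n$ vectors are within $C\nu^{2/3}$ of the basis $N_jc_\rho$,
$\p_{\rho_j}c_\rho$ of $V_0$.

\begin{lemma}\label{l:tangent}
If $(\Om,A)$ is non-resonant below $K$ at $\rho$, then
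\be\label{jordan}
A^0w_j=O(\eps(K)),\qquad A^0w_j'=\sum_l(\p_{\rho_j}\Om_l)\,w_l+O(\eps(K)).
\ee
At least $2n$ eigenvalues of $A^0$, counted with multiplicity, have modulus at
most $C\eps(K)^{1/D}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{E} in $\theta_j$ and in $\rho_j$ we find
$$
(\p_{\theta_j}+N_j)\E(z)=L_zv_j,\qquad
\p_{\rho_j}\E(z)=L_z\p_{\rho_j}z+\sum_l(\p_{\rho_j}\Om_l)\,v_l .
$$
The left-hand sides are $O(\eps(K))$ by Lemma~\ref{l:counter}. By
Theorem~\ref{kam} b), every smooth $y:\T^n\to Y^+$ satisfies
$$
\Pi\av{\Phi^{-1}L_zy}=-A^0\,\Pi\av{\Phi^{-1}y}+O(\eps(K)\sup\|y\|).
$$
This gives \eqref{jordan}. The vectors $w_j,w_j'$ are uniformly independent, so a
change of $A^0$ of size $O(\eps(K))$ removes the errors in \eqref{jordan}. The
new operator is nilpotent on their span, and Lemma~\ref{l:eig} gives the last
assertion.
\end{proof}

\subsection{The measure estimate}
Let $\D'(\nu)$ be the set of $\rho\in\D$ at which \eqref{dioph} holds for all
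$k\ne0$. It is compact, since the spectrum of each block is continuous in $\rho$.

\begin{proposition}\label{p:meas}
$\meas(\D\setminus\D'(\nu))\le C\nu^{1/(\tau_0+1)}$.
\end{proposition}

\begin{proof}
Let $\mathcal R_k$ be the set of $\rho\in\D$ at which $(\Om,A)$ is non-resonant
below $|k|$, but \eqref{dioph} fails for $k$. These sets cover
$\D\setminus\D'(\nu)$. Suppose that $\mathcal R_k\ne\emptyset$. By \eqref{asym},
$|\Om-\om|\le C\nu$ and $\Gamma(A)$ lies within $C\nu$ of $\Gamma(\Lambda)$. So
Proposition~\ref{p:mass} implies
\be\label{klarge}
\nu^{-1}\le C|k|^{\tau_0+1}.
\ee
In particular $|k|$ is large, and it is enough to prove that
$\meas\mathcal R_k\le C|k|^{-n-1}$.

We call {\it branches} the following real functions on $\D$: the ordered
eigenvalues of the blocks $-iA^\mu$, $\mu\ne0$; the ordered eigenvalues of
$-iA^0=\nu\Hc_\nu$ that come from the non-zero real eigenvalues of
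$\Hc(\rho_*)$; and the constant $0$. The last two kinds are assigned to $\mu=0$.
By \eqref{asym} and Lemmas~\ref{l:eig} and \ref{l:krein}, all branches are
$C\nu$-Lipschitz. The other points of $\Sp A$ are eigenvalues of $-iA^0$. Exactly
$2n$ of them have modulus less than $\delta\nu$, and the rest satisfy
$|\Im\alpha|>\delta\nu$. By \eqref{klarge},
$$
C\eps(|k|)^{1/D}<|k|^{-\tau}<\delta\nu .
$$
So, by Lemma~\ref{l:tangent}, on $\mathcal R_k$ these $2n$ eigenvalues are within
$|k|^{-\tau}$ of the branch $0$.

It follows that at each point of $\mathcal R_k$ one of the following holds:
\begin{enumerate}
\item $\dist(k\cdot\Om,\Z)<|k|^{-\tau_1}$;
\item (1) fails, and $|k\cdot\Om-\alpha+\alpha'|<2|k|^{-\tau}$ for two branches
$\alpha,\alpha'$;
\item $|k\cdot\Om-\alpha+\alpha'|<|k|^{-\tau}$ for two eigenvalues
$\alpha,\alpha'$ of $-iA^0$.
\end{enumerate}
Indeed, if \eqref{dioph} is violated by $\alpha-\alpha'$ and (3) does not hold,
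then one of $\alpha,\alpha'$ is a branch. The imaginary part of the other is then
less than $\delta\nu$ in modulus, so it is within $|k|^{-\tau}$ of a branch.

We estimate the three sets on each chord of $\D$ parallel to $Mk$, and use
Fubini's theorem. By \eqref{asym} the derivative of $k\cdot\Om$ along such a
chord is at least $C^{-1}\nu|k|$, which is at least $C^{-1}|k|^{-\tau_0}$ by
\eqref{klarge}.

In case (1) at most $C|k|$ integers are involved, so the measure is at most
$C|k|^{1+\tau_0-\tau_1}$.

In case (2) let the branches belong to $\mu$ and $\mu'$. Then
$|\mu-\mu'|\le C|k|$. Since (1) fails, \eqref{herm} gives
$\min(|\mu|,|\mu'|)\le C|k|^{\tau_1}$. By \eqref{spec} this leaves at most
$C|k|^{d\tau_1}$ pairs of branches. As $|k|$ is large, for each pair the function
$k\cdot\Om-\alpha+\alpha'$ still increases along the chord at a rate at least
$C^{-1}\nu|k|$. So the measure is at most $C|k|^{d\tau_1+\tau_0-\tau}$.

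In case (3) we take $t=k\cdot\Om/\nu$ as the coordinate on the chord. By
\eqref{asym} all derivatives of $\rho(t)$ are $O(|k|^{-1})$. Consider
$$
f(t)=\Re\det\big(t-\ad_{\Hc_\nu(\rho(t))}\big).
$$
This is a monic polynomial of degree $D^2$ in $t$, whose coefficients are
$\Oc(1)$ as functions of $\rho$. Condition (3) implies that $|t|\le C$ and
$|f(t)|\le C\nu^{-1}|k|^{-\tau}$. For $|t|\le C$ the derivative of $f$ of order
$D^2$ is $(D^2)!+O(|k|^{-1})\ge1$. By Lemma~\ref{l:sub} and \eqref{klarge} the
measure is at most $C|k|^{(\tau_0+1-\tau)/D^2}$.

By \eqref{tau} each of the three bounds is at most $C|k|^{-n-1}$.
\end{proof}

\subsection{The tori and their stability}
Let $\rho\in\D'(\nu)$ and $I=\nu\rho$. Define $U(\theta,I)$ by \eqref{ansatz} and
put $\om'(I)=\Om$. These maps are restrictions of $C^\infty$ maps defined over
$\nu\D$. Lemma~\ref{l:counter} with $K=\infty$ gives $\E(z)=0$, which is
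assertion i). Since $\sqrt\nu e^{\theta\cdot N}c_\rho=U_I(\theta)$, the left-hand
sides in \eqref{est} are $O(\nu^{7/6})$ and $O(\nu^{5/3})$ by \eqref{asym}. As
$|I|\ge\nu/2$, this proves \eqref{est} for small $\nu$.

By Theorem~\ref{kam} b) with $K=\infty$, the solutions of the linearised equation
are
$$
e^{\theta(t)\cdot N}\,\Phi(\theta(t))\,e^{tA}y,\qquad
\theta(t)=\theta+t\Om,\quad y\in Y .
$$
This is the reducibility. The first two factors and their inverses are bounded,
and $e^{tA}$ is unitary on each $E_\mu$, $\mu\ne0$. It remains to examine
$A^0=i\nu\Hc_\nu$. Note that by Lemmas~\ref{l:hess} and \ref{l:krein}, and by
homogeneity, $I$ is elliptic if and only if $\rho_*$ is.

If $\rho_*$ is not elliptic, then $\Hc(\rho_*)$ has eigenvalues in both open
half-planes $\pm\Im t>0$, because the matrices \eqref{Hs} are real. The same is
true for $\Hc_\nu$. So $A^0$ has an eigenvalue with positive real part, and there
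is an exponentially growing solution.

Let $\rho_*$ be elliptic. By \eqref{jordan} with $K=\infty$, the vectors
$w_j,w_j'$ span the $2n$-dimensional spectral subspace of $\Hc_\nu$ for the disc
$|t|<\delta$. The other eigenvalues of $\Hc_\nu$ are real and semisimple. Hence
$e^{tA}y$ is the sum of a bounded curve and of $t$ times a fixed combination of
the $w_j$. Finally, $L_zv_j=0$, so $(\Om\cdot\p_\theta-A)\Phi^{-1}v_j=0$. By
\eqref{dioph} the function $\Phi^{-1}v_j$ is constant, and it lies in
$\ker A\subset E_0$. So it equals $w_j$, and
$e^{\theta\cdot N}\Phi w_j=\nu^{-1/2}\p_{\theta_j}U$ is tangent to the torus. The
solution is linearly stable.

\subsection{The set $\fJ$}
Almost every point of $\mathcal S$ is regular, and every small closed ball
centred at a regular point can serve as $\D$. By Vitali's theorem there are
disjoint balls $\D_1,\D_2,\dots$ of this kind that cover $\mathcal S$ up to a
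null set. Choose positive integers $l_1<l_2<\cdots$ such that for
$\nu\le2^{-l_r}$ all the above applies to $\D_r$, and $\meas\D_r'(\nu)>0$. Put
$$
\fJ=\bigcup_{r\ge1}\ \bigcup_{l\ge l_r}2^{-l}\,\D_r'(2^{-l}).
$$
This is a disjoint union of compact sets of positive measure, and $U,\om'$ have
been defined over each of them. This gives ii). Each of the disjoint open shells
$2^{-l}\mathcal S$ contains only finitely many of these sets, so $U$ and $\om'$
are continuous. By Proposition~\ref{p:meas} the relative measure of $\fJ$ in
$2^{-l}\mathcal S$ tends to one as $l\to\infty$. So $\fJ$ has density one at the
origin, and its intersection with any non-empty open cone in $\R^n_+$ has
positive density. The assertions on $\fJ_e$ now follow from
Appendix~\ref{a:ex}. Theorem~\ref{main} is proved. \qed

\section{Conclusions}
The iteration uses few properties of the equation: the spectral bounds
\eqref{spec}, the smoothing \eqref{F}, the hamiltonian symmetry and
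Proposition~\ref{p:mass}. The particular form of the cubic term enters only
through the polynomial \eqref{Z}. Strong admissibility serves in \cite{EGK1} to
separate the eigenvalues of different resonant blocks. It can be dropped because
existence needs only invertibility of the blocks, while stability needs only that
coinciding real eigenvalues have the same Krein sign.

Admissibility itself is used in an essential way, since it assigns exactly one
angle to each excited sphere. The proof says nothing about sets $\A$ with two
points on the same sphere.

\appendix

\section{Examples}\label{a:ex}
\noindent{\bf The cases $n=1$ and $d=1$.} Here all the matrices
$\Hc_{\sigma(p)}$ have size one, so every $I$ is elliptic. For $n=1$ this is
obvious. For $d=1$ the relation $\sigma_j(p)\ne0$ means that $|p|=2|a_j|$, which
holds for at most one $j$.
\medskip

\noindent{\bf An elliptic cone for every $\A$.} We choose $I_1,I_2,\dots$
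successively, so that $\chi_\sigma$ has simple real roots whenever
$\operatorname{supp}\sigma\subset\{1,\dots,j\}$. Let $j$ be the largest index in
the support of $\sigma$. For $I_j=0$ we have $\chi_\sigma=t\chi'$, in the
notation of the proof of Lemma~\ref{l:nondeg}. The roots of $\chi'$ are non-zero,
and they are real and simple by induction. So the roots of $\chi_\sigma$ are real
and simple for small $I_j>0$. This property is open and invariant under scaling.
Hence the elliptic vectors contain a non-empty open cone.
\medskip

\noindent{\bf A non-elliptic cone for $d\ge2$.} Let $a_1=(1,0,0,\dots,0)$ and
$a_2=(1,2,0,\dots,0)$. The only integer points with $|s|=1$ and
$|a_1+a_2-s|=\sqrt5$ are the first two basis vectors. By the symmetry
$s\mapsto a_1+a_2-s$, the set $\{a_1,a_2\}$ is strongly admissible. For
$p=(-1,1,0,\dots,0)$ we have $\sigma(p)=(1,-1)$. With $x_j=M_{jj}I_j$,
$$
\chi_{\sigma(p)}=t^2-(x_1-x_2)t+3x_1x_2 .
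$$
Its roots are non-real in the open cone $(x_1-x_2)^2<12x_1x_2$.

\section{Linear algebra and a sublevel estimate}
The first lemma is classical, see \cite[Sections III.2 and VIII.1]{Bh}.

\begin{lemma}\label{l:eig}
The ordered eigenvalues of two Hermitian matrices $A,A'$ of the same size differ
by at most $\|A-A'\|$. The eigenvalues of two arbitrary $D\times D$ matrices of
norm at most $R$ can be numbered so that they differ by at most
$C(D,R)\|A-A'\|^{1/D}$.
\end{lemma}

\begin{lemma}\label{l:krein}
Let $\Hc_*$ be an operator on $E_0$, symmetric for $[\cdot,\cdot]$. Assume that
the form is definite on the root space of each non-zero real eigenvalue. Then
there are $\delta>0$ and an open convex neighbourhood $\mathcal U$ of $\Hc_*$ in
the real space of symmetric operators with the following properties.

a) The open $\delta$-discs around the distinct eigenvalues of $\Hc_*$ are
disjoint, and those with non-real centres lie in $\{|\Im t|>\delta\}$. Each disc
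contains the same number of eigenvalues, counted with multiplicity, for all
$\Hc\in\mathcal U$.

b) In a disc with a non-zero real centre the eigenvalues of $\Hc\in\mathcal U$
are real and semisimple. When ordered, they are Lipschitz functions of $\Hc$.
\end{lemma}

\begin{proof}
Assertion a) is the continuity of the spectrum. For a disc as in b), the Riesz
projection $Q(\Hc)$ is analytic in $\Hc$. If $\mathcal U$ is small, it maps the
range $V$ of $Q(\Hc_*)$ isomorphically onto its own range, and the form remains
definite there. So $\Hc$ is self-adjoint on that range for a definite form. Its
eigenvalues are the min-max values of
$$
[\Hc Q(\Hc)x,Q(\Hc)x]\,/\,[Q(\Hc)x,Q(\Hc)x],\qquad x\in V\setminus\{0\},
$$
and this quotient is Lipschitz in $\Hc$, uniformly in $x$.
\end{proof}

\begin{lemma}\label{l:sub}
If a real $C^r$ function on an interval satisfies $f^{(r)}\ge1$, then
$\meas\{|f|\le\eps\}\le C_r\eps^{1/r}$.
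\end{lemma}

\begin{proof}
If the measure exceeds $r\ell$, the set contains $r+1$ points at mutual distances
at least $\ell$. The divided difference of $f$ at these points is at least
$1/r!$ and at most $(r+1)\eps\ell^{-r}$.
\end{proof}

\end{document}
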